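\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\mathbf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CG}{C_{GFF}}

\title[A short proof of the improved spin-wave estimate]{A short proof of the improved spin-wave estimate for Wilson loops in $U(1)$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garban and Sep\'ulveda proved that in 4D $U(1)$ lattice gauge theory with Villain interaction, topological defects make Wilson loops decay strictly faster than the Gaussian spin-wave alone would. We give an elementary two-page proof of their theorem, in the explicit form
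\[
|\E_\beta[W_\gamma]|\le \exp\Big(-\frac{\CG+\beta e^{-2\pi^2\beta}}{2\beta}\,\big(|\gamma|+o(|\gamma|)\big)\Big),\qquad \beta\ge1 .
\]
The proof combines one complex translation of the gauge field with a partial cancellation between two terms of the Villain weight.

As a complement, we show that $e^{-2\pi^2\beta}$ may be replaced by $c_\delta e^{-(\pi^2+\delta)\beta}$ for any $\delta>0$. This is the upper bound in Guth's prediction for Wilson loops.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
Let $\Lambda\subset\Z^4$ be a finite cube. A $1$-form is a real function on the oriented edges of $\Lambda$ which changes sign with the orientation, and a $2$-form is such a function on the oriented plaquettes. The $2$-form $\d\theta$ assigns to a plaquette the sum of the $1$-form $\theta$ around it. Sums, products and scalar products count each edge or plaquette once. We write $\Omega$ for the space of all $1$-forms (\emph{free} boundary conditions), or for the space of those which vanish on the edges contained in $\partial\Lambda$ (\emph{zero} boundary conditions).

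\begin{definition}[Villain $U(1)$ lattice gauge theory]
At inverse temperature $\beta$, the gauge field is the random element $\theta$ of $\Omega$, with values taken modulo $2\pi$, whose density with respect to Lebesgue measure is proportional to
\[
\prod_p V(\d\theta(p)),\qquad\text{where}\quad V(x):=\sum_{n\in\Z}e^{-\frac\beta2(x+2\pi n)^2}.
\]
Its expectation is denoted by $\E_\beta$. The model on $\Lambda=\Z^4$ is any subsequential weak limit of these measures along cubes increasing to $\Z^4$.
\end{definition}

Let $R$ be an $L\times H$ rectangle parallel to a coordinate plane, and let $\gamma$ be its oriented boundary, of length $|\gamma|=2(L+H)$. We identify $\gamma$ with the $1$-form equal to $1$ along it and to $0$ elsewhere, so that $\ip a\gamma=\ip{\d a}{\1_R}$ for every $1$-form $a$. The \textbf{Wilson loop observable} is
\[
W_\gamma:=e^{i\ip\theta\gamma}.
\]
Guth \cite{Guth} and Fr\"ohlich and Spencer \cite{FS} proved that $\E_\beta[W_\gamma]$ obeys a perimeter law when $\beta$ is large. In the Gaussian, or \emph{spin-wave}, approximation, the rate of decay per unit length is $\CG/(2\beta)$, where
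\[
\CG:=\sum_{k\in\Z}G_{\Z^4}(0,ke_1)
\]
and $G_{\Z^d}$ is the Green's function of simple random walk divided by $2d$. Garban and Sep\'ulveda \cite{GS} showed that topological defects increase this rate by at least a constant times $e^{-2\pi^2\beta}$.

\subsection{Main result.}
Our aim is to give a short proof of their theorem, which we state with explicit constants. Let $D\ge1$ be the distance from $R$ to $\partial\Lambda$, with $D=\infty$ if $\Lambda=\Z^4$, and let $\rho:=\min(L,H,D)$.

\begin{theorem}\label{th.main}
Let $\Lambda$ be $\Z^4$ or a finite cube, with free or zero boundary conditions. For every $\beta\ge1$ and every rectangle $R$,
\begin{equation}\label{e.main}
|\E_\beta[W_\gamma]|\le\exp\Big(-\frac{\CG}{2\beta}\big(1+\CG^{-1}\,\beta e^{-2\pi^2\beta}\big)\,\ell(\gamma)\Big),
\end{equation}
where $\ell(\gamma):=|\gamma|-K\big(|\gamma|/\rho+|\gamma|^{1/2}\big)$ and $K$ is an absolute constant.
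\end{theorem}

Since $\ell(\gamma)=|\gamma|+o(|\gamma|)$ as $\rho\to\infty$, this contains the main theorem of \cite{GS} (Theorem 1.3 there). The loops of \cite{GS} satisfy $L^{3/4}\le H\le L^{4/3}$ and $D>L$. For them $\ell(\gamma)=2(L+H)+O(L^{2/3})$, which is the error term of \cite[Theorem 8.2]{GS}.

That theorem also records an intermediate bound in terms of the \emph{energy} $\|h\|^2$ of the loop. Here $h$ is the orthogonal projection of $\1_R$ onto $\d\Omega$. On $\Z^4$, one projects onto the $\ell^2$-closure of $\{\d a: a\text{ finitely supported}\}$. Our second statement recovers this bound and improves its exponent. It plays no role in the proof of Theorem \ref{th.main}.

\begin{theorem}\label{th.energy}
In the setting of Theorem \ref{th.main}, one has $\|h\|^2\ge\CG\,\ell(\gamma)$ and the following bounds.
\begin{enumerate}
\item[i)] There is an absolute constant $c>0$ such that, if $D\ge2$,
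\[
|\E_\beta[W_\gamma]|\le\exp\Big(-\frac{1+c\,\beta e^{-2\pi^2\beta}}{2\beta}\,\|h\|^2\Big).
\]
\item[ii)] For every $\delta>0$ there are $c_\delta>0$ and $D_\delta<\infty$, depending only on $\delta$, such that, if $D\ge D_\delta$,
\[
|\E_\beta[W_\gamma]|\le\exp\Big(-\frac{1+c_\delta\,\beta e^{-(\pi^2+\delta)\beta}}{2\beta}\,\|h\|^2\Big).
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 8.2]{GS} the correction is written as a multiple of a function $M(\beta)$. By its definition, $M(\beta)\le(2\pi)^2\beta\sum_n n^2e^{-2\pi^2\beta n^2}=O(\beta e^{-2\pi^2\beta})$ for $\beta\ge1$, so our bounds imply those.

\subsection{Links with previous works.}
\begin{enumerate}
\item The closest work is \cite{GS}, which builds on \cite{GS2} and contains the only earlier proof of the theorem that we know. It decouples the field into a spin-wave and a Coulomb gas, and bounds the Fourier transform of the gas by a third-order expansion. That expansion requires small test functions. One must therefore study the Green's function on $1$-forms, for each boundary condition, in order to compute $\|h\|^2$ and to show that a positive fraction of it is carried by small values of $h$. None of these steps is needed for Theorem \ref{th.main}. We do keep the central insight of \cite{GS2,GS}: the gain comes from the fluctuations of the summation variable in $V$ when $\theta$ is fixed.

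\item Complex translations are due to McBryan and Spencer \cite{MS}, and were brought to $U(1)$ gauge theory by Glimm and Jaffe \cite{GJ}. Treating each slice transverse to the loop as a spin system in one dimension less is also classical; see \cite{DF} and the recent note \cite{Cha}. Our contribution is to observe that the translation itself detects the defects, and that the six plaquettes around each edge of $\gamma$ are enough for this.

\item Guth's prediction \cite{Guth}, as formulated in \cite[Section 1.2]{GS}, is that the relative correction to the spin-wave rate is $e^{-\pi^2\beta+o(\beta)}$. This exponent is reached in \cite{GS} for the free energy, which we do not revisit. Theorem \ref{th.energy} ii) reaches it for Wilson loops, which to our knowledge is new. We do not prove the matching lower bound on $\E_\beta[W_\gamma]$.

\item For the Villain spin model at low temperature, sharp asymptotics have been obtained by much heavier methods: see \cite{DW} in dimension at least three and \cite{PW} in dimension two.
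\end{enumerate}

\subsection{Idea of proof.}
\begin{enumerate}
\item We translate $\theta$ by $ia/\beta$, where $a\in\Omega$ is arbitrary. At each plaquette $p$, consecutive terms of $V$ then differ by a phase $2\pi\,\d a(p)$. Discarding these phases gives the spin-wave bound. Keeping the phase between the two largest terms gains a factor $\exp(-\frac13e^{-2\pi^2\beta}\sin^2(\pi\,\d a(p)))$.

\item Since $a$ is arbitrary, we need not find the best one. The constant $\CG$ is the Green's function of $\Z^3$ at the origin, so we place the Green's function of a three-dimensional cube across each edge of $\gamma$. By symmetry, $\d a=\pm\frac16$ on the six plaquettes which contain that edge. This gives a gain per unit length with no further estimate.
\end{enumerate}

\subsection{Organization of the paper.}
Sections \ref{s.prelim} and \ref{s.proof} contain the entire proof of Theorem \ref{th.main}. The only result quoted there is the bound $G_{\Z^3}(0,y)=O(1/|y|)$. Sections \ref{s.energy} and \ref{s.guth} are complements, and prove the two parts of Theorem \ref{th.energy}.

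\section{Preliminaries}\label{s.prelim}

\subsection{Integer-valued Gaussian weights.}

\begin{lemma}\label{l.gauss}
For all $s\ge2$ and $x,t\in\R$,
\[
\Big|\sum_{n\in\Z}e^{-s(n+x)^2}e^{2\pi i nt}\Big|\le\exp\Big(-\tfrac13e^{-s}\sin^2(\pi t)\Big)\sum_{n\in\Z}e^{-s(n+x)^2}.
\]
\end{lemma}

\begin{proof}
By shifting and reflecting $n$, we may assume that $x\in[-\frac12,0]$. Let $w_n:=e^{-s(n+x)^2}=w_0\,e^{-sn(n+2x)}$ and $S:=\sum_nw_n$. Then $e^{-s}w_0\le w_1\le w_0$, and $w_n\le w_0e^{-s|n|}$ for $n\notin\{0,1\}$. Hence $S\le3w_0$, and so $w_1\ge\frac13e^{-s}S$. Since $w_1\le w_0$,
\[
|w_0+w_1e^{2\pi it}|^2=(w_0+w_1)^2-4w_0w_1\sin^2(\pi t)\le\big(w_0+w_1-w_1\sin^2(\pi t)\big)^2.
\]
Bounding each of the other terms by its modulus, we get
\[
\Big|\sum_nw_ne^{2\pi int}\Big|\le S-w_1\sin^2(\pi t)\le S\big(1-\tfrac13e^{-s}\sin^2(\pi t)\big).\qedhere
\]
\end{proof}

\subsection{The Green's function of a cube in $\Z^3$.}
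The quantity $G_{\Z^d}(0,y)$ is the expected time spent at $y$ by the walk which starts from $0$ and jumps along each edge at rate $1$. The last three coordinates of this walk on $\Z^4$ perform the same walk on $\Z^3$. Therefore
\[
\CG=G_{\Z^3}(0,0).
\]
For an integer $r\ge1$, let $Q:=\{y\in\Z^3:|y|_\infty<r\}$. Let $g$ be the function on $\Z^3$ which vanishes outside $Q$ and satisfies $\sum_{y'\sim y}(g(y)-g(y'))=\1_{y=0}$ for $y\in Q$. Summation by parts, and the symmetry between the six neighbours of $0$, give respectively
\begin{equation}\label{e.g}
\sum_{\{y,y'\}:\,y\sim y'}(g(y)-g(y'))^2=g(0),\qquad g(0)-g(y)=\tfrac16\quad\text{for }y\sim0 .
\end{equation}
The function $G_{\Z^3}(0,\cdot)-g$ is harmonic in $Q$. Its boundary values are nonnegative and $O(1/r)$, because $G_{\Z^3}(0,y)=O(1/|y|)$ \cite[Theorem 4.3.1]{LL}. By the maximum principle, there is an absolute constant $K_0$ such that
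\begin{equation}\label{e.g0}
1-K_0/r\le g(0)/\CG\le1 .
\end{equation}

\section{Proof of the spin-wave improvement}\label{s.proof}

\subsection{Complex translation.}

\begin{proposition}\label{p.shift}
Let $\Lambda$ be a finite cube and $\beta\ge1$. For every $a\in\Omega$,
\[
|\E_\beta[W_\gamma]|\le\exp\Big(-\frac{2\ip a\gamma-\|\d a\|^2}{2\beta}-\frac{e^{-2\pi^2\beta}}3\sum_p\sin^2\big(\pi\,\d a(p)\big)\Big).
\]
\end{proposition}

\begin{proof}
The function $e^{i\ip\theta\gamma}\prod_pV(\d\theta(p))$ is entire and $2\pi$-periodic in each integration variable $\theta(e)$. By Cauchy's theorem, applied to one variable at a time, its integral is unchanged when $\theta$ is replaced by $\theta+ia/\beta$. Thus
\begin{equation}\label{e.shift}
\E_\beta[W_\gamma]=e^{-\ip a\gamma/\beta}\;\E_\beta\bigg[W_\gamma\prod_p\frac{V(\d\theta(p)+i\,\d a(p)/\beta)}{V(\d\theta(p))}\bigg].
\end{equation}
For real $x$ and $t$, expanding the square gives
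\begin{equation}\label{e.V}
V(x+it/\beta)=e^{t^2/(2\beta)}\sum_{n\in\Z}e^{-\frac\beta2(x+2\pi n)^2}e^{-it(x+2\pi n)}.
\end{equation}
Lemma \ref{l.gauss} with $s=2\pi^2\beta$ then shows that
\[
\frac{|V(x+it/\beta)|}{V(x)}\le\exp\Big(\frac{t^2}{2\beta}-\frac{e^{-2\pi^2\beta}}3\sin^2(\pi t)\Big).
\]
Inserting this bound into \eqref{e.shift} proves the proposition.
\end{proof}

\subsection{Proof of the main theorem.}
As $W_\gamma$ is a bounded continuous local observable, the case $\Lambda=\Z^4$ follows from that of finite cubes by taking a limit. So let $\Lambda$ be finite. We may assume $\rho\ge2$, since otherwise $\ell(\gamma)\le0$ for any $K\ge1$. Set
\[
r:=\big\lfloor\min(\rho/2,|\gamma|^{1/2})\big\rfloor\ge1,
\]
and let $g$ be as above. Remove $r$ edges at both ends of each side of $\gamma$, and call $\gamma'$ the set of the $n:=|\gamma|-8r\ge0$ remaining oriented edges.

For $e\in\gamma'$, identify the lattice vectors orthogonal to $e$ with $\Z^3$. Define a $1$-form by
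\[
a_e(e+y):=g(y)\quad(y\in\Z^3),\qquad a_e:=0\text{ on all other edges}.
\]
Because $r\le D$, this form belongs to $\Omega$, and every plaquette containing an edge of its support lies in $\Lambda$. To each edge $\{y,y'\}$ of $\Z^3$ corresponds the plaquette with sides $e+y$ and $e+y'$. On this plaquette $\d a_e=\pm(g(y)-g(y'))$, and $\d a_e$ vanishes on all plaquettes not of this kind. Moreover, the side of $\gamma$ opposite to $e$ is at distance at least $2r$, where $g$ vanishes. By \eqref{e.g},
\[
\ip{a_e}\gamma=\|\d a_e\|^2=g(0),\qquad\sum_p\sin^2\big(\pi\,\d a_e(p)\big)\ge6\sin^2(\pi/6)=\tfrac32 .
\]

The forms $\d a_e$, $e\in\gamma'$, have disjoint supports. Indeed, the plaquettes in the support of $\d a_e$ have their centres in the three-dimensional cube
\[
\{\text{midpoint of }e\}+\{z\in\R^4:\ z\perp e,\ |z|_\infty<r\}.
\]
For two edges on the same side of $\gamma$, these cubes lie in distinct parallel hyperplanes. For edges on opposite sides they are disjoint because $2r\le\min(L,H)$. For edges on adjacent sides they are disjoint because both midpoints are at distance more than $r$ from the common corner. Consequently $a:=\sum_{e\in\gamma'}a_e$ satisfies
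\begin{equation}\label{e.test}
\ip a\gamma=\|\d a\|^2=n\,g(0),\qquad\sum_p\sin^2\big(\pi\,\d a(p)\big)\ge\tfrac32n,
\end{equation}
and Proposition \ref{p.shift} gives
\begin{equation}\label{e.explicit}
|\E_\beta[W_\gamma]|\le\exp\Big(-\frac{g(0)+\beta e^{-2\pi^2\beta}}{2\beta}\,n\Big).
\end{equation}
By \eqref{e.g0} we have $g(0)+\beta e^{-2\pi^2\beta}\ge(\CG+\beta e^{-2\pi^2\beta})\,g(0)/\CG$, and
\begin{equation}\label{e.length}
n\,g(0)/\CG\ge|\gamma|-8r-K_0|\gamma|/r\ge\ell(\gamma).
\end{equation}
The last inequality holds with $K:=8+4K_0$, since $r\le|\gamma|^{1/2}$ and $1/r\le4/\rho+2|\gamma|^{-1/2}$. This proves Theorem \ref{th.main}.\qed

\section{The estimate in terms of the energy}\label{s.energy}

We turn to Theorem \ref{th.energy}. By the definition of $h$,
\begin{equation}\label{e.var}
\|h\|^2=\sup_a\big(2\ip a\gamma-\|\d a\|^2\big),
\end{equation}
where $a$ ranges over $\Omega$, or over finitely supported forms if $\Lambda=\Z^4$. Together with \eqref{e.test} and \eqref{e.length}, this gives $\|h\|^2\ge\CG\,\ell(\gamma)$. It also shows that, along cubes increasing to $\Z^4$, the lower limit of the energies is at least the energy in $\Z^4$. It therefore suffices to prove i) and ii) in a finite cube, which we fix from now on.

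We shall translate by a form $a$ with $\d a=h$, so we need to know that $h$ stays away from the integers along $\gamma$. Let $P$ be the set of plaquettes of $R$ which have an edge on $\gamma$. It has at least $|\gamma|/4$ elements.

\begin{lemma}\label{l.h}
If $D\ge2$, then $\frac1{36}\le h(p)\le\frac23$ for all $p\in P$, and $\|h\|^2\le C|\gamma|$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
\emph{Separation of variables.} Write $\Lambda=\Lambda'\times\Lambda''$, a product of two squares of side $N$, in such a way that $R=R'\times\{o\}$. Under zero boundary conditions, forms of every degree are required to vanish on the cells contained in the boundary. In both cases, the complex of forms on $\Lambda$ is the tensor product of those on $\Lambda'$ and $\Lambda''$, with $\d=\d'\otimes1+(-1)^{\deg}\otimes\d''$. The cross terms cancel in $\d\d^t+\d^t\d$, where $\d^t$ is the adjoint of $\d$. Hence this operator acts on the $2$-forms carried by plaquettes parallel to $R$ as $A\otimes1+1\otimes B$. Here $A=\d'(\d')^t$ and $B=(\d'')^t\d''$ are the nonnegative graph Laplacians on the plaquettes of $\Lambda'$ and on the vertices of $\Lambda''$. For free boundary conditions $A$ is of Dirichlet type and $B$ of Neumann type, and for zero boundary conditions it is the reverse. In particular, one of them is positive definite.

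Let $u:=(A\otimes1+1\otimes B)^{-1}\1_R$. Then $\1_R=\d\d^tu+\d^t\d u$, and the last term is orthogonal to $\d\Omega$. So $h=\d\d^tu$, which equals $(A\otimes1)u$ on the plaquettes parallel to $R$. Let $(\varphi_k)$ be an orthonormal eigenbasis of $B$, with eigenvalues $\mu_k\in[0,8]$. We obtain
\begin{equation}\label{e.mix}
h(p\times\{o\})=\sum_k\varphi_k(o)^2f_{\mu_k}(p),\qquad f_\mu:=A(A+\mu)^{-1}\1_{R'},
\end{equation}
where $\sum_k\varphi_k(o)^2=1$ and $\sum_k\varphi_k(o)^2\mu_k=B(o,o)=4$.

\smallskip\noindent\emph{Pointwise bounds.} Let $\mu$ be one of the $\mu_k$, and let $v:=\1_{R'}-f_\mu=\mu(A+\mu)^{-1}\1_{R'}$. By the maximum principle, $0\le v\le1$. At every plaquette $p$ in $R'$ or adjacent to $R'$,
\[
(4+\mu)v(p)=\mu\1_{R'}(p)+\sum_{q\sim p}v(q).
\]
Hence $v\ge\mu/12$ on $R'$, and $1-v\ge\mu/12$ on the plaquettes outside $R'$ which are adjacent to it. If $p\in R'$ has a neighbour outside $R'$, it follows that $(4+\mu)f_\mu(p)=\sum_{q\sim p}(1-v(q))\ge\mu/12$. For such a $p$ we thus have $\mu/144\le f_\mu(p)\le1-\mu/12$. Averaging in \eqref{e.mix} gives the first claim.

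\smallskip\noindent\emph{Energy bound.} Let $\mu>0$. Diagonalizing $A$ shows that
\[
\ip{f_\mu}{\1_{R'}}=\min_w\big(\|\1_{R'}-w\|^2+\mu^{-1}\|(\d')^tw\|^2\big).
\]
Let $J:=\lceil\mu^{-1/2}\rceil$. Take for $w$ the average of the indicators of the $J$ rectangles, possibly empty, obtained from $R'$ by removing $0,1,\dots,J-1$ outer layers of plaquettes. Each layer has at most $|\gamma|$ plaquettes. The boundaries of these rectangles are edge-disjoint and have length at most $|\gamma|$. Therefore
\[
\ip{f_\mu}{\1_{R'}}\le(J-1)|\gamma|+\frac{|\gamma|}{\mu J}\le\frac{2|\gamma|}{\sqrt\mu}.
\]
The $\varphi_k$ may be taken to be the usual products of cosines or of sines, indexed by a subset of $\{0,\dots,N\}^2$. They satisfy $\varphi_k(o)^2\le4/N^2$ and $\sqrt{\mu_k}\ge|k|/N$. The index $k=0$ occurs only in the free case, and then $\ip{f_0}{\1_{R'}}=LH\le N^2$. By \eqref{e.mix},
\[
\|h\|^2=\ip h{\1_R}\le4+\frac{8|\gamma|}N\sum_{k\in\{0,\dots,N\}^2\setminus\{0\}}\frac1{|k|}\le C|\gamma|.\qedhere
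\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.energy} i)]
Choose $a\in\Omega$ with $\d a=h$, so that $\ip a\gamma=\|\d a\|^2=\|h\|^2$. By Lemma \ref{l.h},
\[
\sum_p\sin^2(\pi h(p))\ge\frac{|\gamma|}4\sin^2(\pi/36)\ge\frac{\sin^2(\pi/36)}{4C}\,\|h\|^2,
\]
and Proposition \ref{p.shift} gives the result.
\end{proof}

\section{The $e^{-\pi^2\beta}$ correction for Wilson loops}\label{s.guth}

The exponent $2\pi^2\beta$ above is the cost of adding $2\pi$ to the flux through one plaquette while $\theta$ is frozen. This cost is halved if $\theta$ is allowed to relax nearby. The same factor $\frac12$ underlies the free energy bound of \cite[Section 9]{GS}.

\begin{proof}[Proof of Theorem \ref{th.energy} ii)]
\emph{Local defects.} On $\Z^4$, the Fourier transform turns $\d$ into exterior multiplication by $\xi=(e^{ik_1}-1,\dots,e^{ik_4}-1)$. For a plaquette $p$, the projection of $\1_p$ onto the closure of the exact forms therefore has squared norm equal to the average of $(|\xi_1|^2+|\xi_2|^2)/|\xi|^2$ over $k\in[-\pi,\pi]^4$. By symmetry this average is $\frac12$. So there is a finitely supported $1$-form $b$ such that $v:=\1_p-\d b$ satisfies
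\[
\pi^2\le2\pi^2\|v\|^2\le\pi^2+\delta .
\]
Take $p$ parallel to $R$. Choose greedily plaquettes $p_1,\dots,p_J\in P$, with $J\ge c'_\delta|\gamma|$, such that the corresponding translates $v_j=\1_{p_j}-\d b_j$ have disjoint supports. If $D_\delta\ge2$ is large enough, all the $b_j$ and $v_j$ are supported away from $\partial\Lambda$.

\smallskip\noindent\emph{The flux.} Let $\theta\in\Omega$ take its values in $[-\pi,\pi)$, and let $m$ be an integer-valued $2$-form satisfying the boundary condition. Let $\lambda$ be the image of the product of Lebesgue measure and counting measure under $(\theta,m)\mapsto F:=\d\theta+2\pi m$. Use \eqref{e.shift} and \eqref{e.V} with $\d a=h$, and note that $W_\gamma=e^{i\ip F{\1_R}}$. This gives
\begin{equation}\label{e.flux}
\E_\beta[W_\gamma]=e^{-\|h\|^2/(2\beta)}\,\frac{\int\psi w\,d\lambda}{\int w\,d\lambda},\qquad w(F):=e^{-\frac\beta2\|F\|^2},\quad\psi(F):=e^{i\ip F{\1_R-h}}.
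\end{equation}
The measure $\lambda$ is invariant under translation by $2\pi\1_{p_j}$. It is also invariant under translation by $\d b'$ for any $b'\in\Omega$. To see this, write $\theta+b'=\theta'+2\pi\kappa$, with $\theta'$ valued in $[-\pi,\pi)$ and $\kappa$ integer-valued, and observe that $(\theta,m)\mapsto(\theta',m+\d\kappa)$ is a measure-preserving bijection. Hence $\lambda$ is invariant under the lattice $\Gamma:=2\pi\sum_j\Z v_j$.

\smallskip\noindent\emph{Averaging over $\Gamma$.} Let $S(F):=\sum_{z\in\Gamma}w(F+z)$, which is $\Gamma$-periodic. Insert $1=\sum_zw(F-z)/S(F)$ into $\int\psi w\,d\lambda$, and translate the term of index $z$ by $z$. We find
\[
\int\psi w\,d\lambda=\int\frac{\sum_{z\in\Gamma}(\psi w)(F+z)}{\sum_{z\in\Gamma}w(F+z)}\,w(F)\,\lambda(dF).
\]
Since the $v_j$ are orthogonal, the modulus of the ratio equals
\[
\prod_{j=1}^J\frac{\big|\sum_{n\in\Z}e^{-s(n+x_j)^2}e^{2\pi int_j}\big|}{\sum_{n\in\Z}e^{-s(n+x_j)^2}},\qquad s:=2\pi^2\beta\|v\|^2,\quad x_j:=\frac{\ip F{v_j}}{2\pi\|v\|^2},
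\]
with $t_j:=\ip{v_j}{\1_R-h}$. As $\1_R-h$ is orthogonal to $\d b_j$, we have $t_j=1-h(p_j)$. Lemmas \ref{l.gauss} and \ref{l.h} bound this product by $\exp(-\frac J3e^{-(\pi^2+\delta)\beta}\sin^2(\pi/36))$, uniformly in $F$. Since $J\ge c'_\delta|\gamma|\ge c'_\delta\|h\|^2/C$, the result follows from \eqref{e.flux}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The translation used for Theorem \ref{th.main} only moves edges within distance $r$ of $\gamma$. The same proof therefore gives \eqref{e.main} for arbitrary fixed values of $\theta$ on $\partial\Lambda$, and hence for every Gibbs measure on $\Z^4$.
\end{remark}

\begin{remark}
The bound \eqref{e.explicit} holds for every integer $1\le r\le\rho/2$. For $r=1$ one has $g(0)=\frac16$, which gives the rate $1/(12\beta)$ obtained in \cite[Remark 10.1]{GS} by conditioning on the edges outside $\gamma$. As $r$ grows, this rate increases to the spin-wave rate, while the gain of $\frac12e^{-2\pi^2\beta}$ per edge stays the same.
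\end{remark}

\end{document}
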